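# Time-optimal quantum dynamics of two coupled large spins

Claude

*Autonomous unpublished manuscript*

We determine how fast two spins S with the Ising coupling J/S can process quantum information under fast single-spin pulses. Two kinds of pulses are considered: nonselective rotations and arbitrary selective operations. For rotations and coherent initial states, we bound the entanglement at every S and t, and obtain the optimal entanglement entropy for Jt ≤ κ ln S, κ < 1. With selective operations, every two-qudit gate can be performed exactly in a time below 72/J, whatever S is. This order is optimal for almost all gates. If each spin has an a-level ancilla, the optimal time at large S is of order (1/a + ln S/S)/J.

## Introduction

A spin S with resolved transitions holds a qudit of dimension d = 2S+1, so a larger spin stores more information. This gain is useful only if operations on two spins do not become too slow. How does their minimal duration depend on S?

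Zobov [1] studied the free evolution of two spins with an Ising coupling scaled as 1/S. For coherent states he derived an asymptotic formula for the squared I-concurrence, whose leading term corresponds to the one-spin purity $1/\sqrt{1+J^2t^2}$. From the survival of entanglement he concluded that qudit computation meets no limitation of principle on S. However, the entanglement of particular states does not tell us how long a general gate takes, and free evolution is not the fastest way to entangle.

The free evolution was examined further in [2]. Burlak, Sainz and Klimov [3] increased the concurrence with two numerically optimized kicks. For oscillators, Kraus et al. [4] found the optimal control, which produces two-mode squeezing. Kitzinger et al. [5] studied the spin analogue of this squeezing numerically and in the Holstein–Primakoff approximation.

Minimal gate times are known for two qubits [6,7]. For qudits there are bounds for particular gates, and general methods remain an open question [8]. The entanglement capacity of the coupling [9] gives at best a lower bound of order (ln d)/(Jd). Zhang [10] showed that, for d a power of two, order d² two-qubit gates between the parties are necessary and sufficient for a general gate, and he asked about the effect of ancillas. His construction takes a time of order d/J. His counting argument does not bound the time from below, because weak gates are fast.

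Our main result closes the gap between (ln d)/(Jd) and d/J. The answer is 1/J, which gives the conclusion of [1] a sharp form valid for all gates. We also find the full dependence on the size of the ancillas. Before treating gates, we obtain the optimal-control counterpart of the concurrence formula of [1].

## The system

We set ħ = 1, take J > 0 and use the Hamiltonian

$$H=-\frac JS S_1^ZS_2^Z,\qquad \|H\|=JS. \tag{1}$$

A protocol is a finite sequence

$$V=L_ke^{-iHt_k}\cdots L_1e^{-iHt_1}L_0, \tag{2}$$

where each pulse $L_j$ is a product of operations on the separate spins. As in [6,7], pulses are instantaneous, and the duration is $t=\sum t_j$. By the Trotter formula, protocols approximate the evolution under any convex combination of the conjugates $LHL^\dagger$ without loss of time [11]. A π-rotation of one spin shows that −H is such a conjugate.

We distinguish two variants of control.

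1) **Nonselective control.** The pulses are rotations, and both spins start in coherent states. With ρ the reduced state of either spin, we measure entanglement by

$$C^2=p\,(1-\mathrm{Tr}\rho^2),\qquad E=-\mathrm{Tr}\rho\ln\rho,\qquad p=\frac d{d-1}=1+\frac1{2S}.$$

2) **Selective control.** Each spin has an a-level ancilla prepared in $|0\rangle$, where a = 1 means no ancilla. A pulse is an arbitrary unitary on each spin together with its ancilla. The process fidelity with a gate $W\in U(d^2)$ is

$$F=d^{-4}\sum_\alpha\left|\mathrm{Tr}\,W^\dagger\langle\alpha|V|00\rangle\right|^2, \tag{3}$$

where α runs over a basis of the two ancillas. Let $\tau_a(W)$ be the infimum of the durations of protocols with F = 1.

**Main result.** *For all S, a and W,*

$$J\tau_1(W)<72,\qquad JS\,\tau_a(W)\le \frac{72\,d}{a}+130\ln d. \tag{4}$$

*Conversely, fix d ≥ 28 and a, and draw W from the Haar measure. With probability at least $1-2e^{-d^2}$, every protocol with F ≥ 1/2 satisfies*

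$$JS\,t\ge\max\left\{\frac d{21a},\ \frac12\ln d\right\}. \tag{5}$$

The next three sections treat the first variant. The two after them prove (4) and (5).

## The motion of spin components

We count deviations from the mean-field motion, in the spirit of [12]. Let the unit vectors $\vec e_1,\vec e_2$ start along the two coherent states. They turn with the pulses, and between pulses they precess under

$$H_0=-J(e_2^ZS_1^Z+e_1^ZS_2^Z).$$

Put $N_i=S-\vec e_i\cdot\vec S_i$, $n_i=\langle N_i\rangle$ and $\nu=(n_1+n_2)/2$. We show that every sequence of rotations gives

$$\nu(t)\le p\,\sinh^2\frac{Jt}2 . \tag{6}$$

Pulses do not change $n_i$. Between pulses, $\dot n_i=i\langle[H-H_0,N_i]\rangle$. Up to a constant,

$$H-H_0=-\frac JS\delta_1\delta_2,\qquad \delta_i=S_i^Z-Se_i^Z.$$

For each spin choose axes $x,y,\vec e_i$ such that $\delta_i=\sin\theta_i\,S_i^x-\cos\theta_i\,N_i$. Then $i[\delta_i,N_i]=-\sin\theta_i\,S_i^y$, and therefore

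$$2\dot\nu=\frac JS\,\mathrm{Im}\langle\Lambda_1\Lambda_2\rangle,\qquad \Lambda_i=\delta_i+i\sin\theta_i\,S_i^y=\sin\theta_i\,S_i^+-\cos\theta_i\,N_i .$$

In these axes $S^-S^+=N(2S-N+1)$ and $S^+S^-=(2S-N)(N+1)$. For the current state Ψ, the Cauchy–Schwarz inequality gives

$$\|\Lambda_i\Psi\|^2\le\langle S_i^-S_i^++N_i^2\rangle=(2S+1)n_i,$$

$$\|\Lambda_i^\dagger\Psi\|^2\le\langle S_i^+S_i^-+N_i^2\rangle=2S+(2S-1)n_i .$$

The terms quadratic in $N_i$ have cancelled, so no assumption of small deviations is needed.

Now $|\langle\Lambda_1\Lambda_2\rangle|\le\|\Lambda_1^\dagger\Psi\|\,\|\Lambda_2\Psi\|$, and the same holds with the spins exchanged. Averaging the squares of these two bounds and using $n_1n_2\le\nu^2$, we get

$$|\langle\Lambda_1\Lambda_2\rangle|^2\le(2S+1)\,\nu\,[2S+(2S-1)\nu]\le4S^2\nu(p+\nu).$$

Hence $\dot\nu\le J\sqrt{\nu(p+\nu)}$. Writing $\nu=p\sinh^2u$, we have $u(0)=0$ and $\dot u\le J/2$ wherever u > 0. This proves (6).

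## Squared I-concurrence

The joint state is pure, so we may compute the entanglement from the spin that has $n_i\le\nu$.

The largest entropy of a distribution on the nonnegative integers with mean x is

$$g(x)=(x+1)\ln(x+1)-x\ln x .$$

Since $0\le xg'(x)\le1$, we have $g(px)\le g(x)+\ln p$. Thus (6) implies

$$E\le g\!\left(\sinh^2\frac{Jt}2\right)+\frac1{2S}. \tag{7}$$

For the purity we use an estimate familiar from uncertainty relations [13]. Let w(x) equal the probability of $N_i=n$ for $n\le x<n+1$. This density has mean $\bar x=n_i+1/2$, and $\int w^2dx\le\mathrm{Tr}\rho^2$. Moreover,

$$2\bar x\le\int_0^{3\bar x}(3\bar x-x)\,w\,dx\le\left(9\bar x^3\int w^2dx\right)^{1/2}.$$

Therefore $\mathrm{Tr}\rho^2\ge8/[9(1+2\nu)]$. By (6), $1+2\nu\le p\cosh Jt$, so

$$\mathrm{Tr}\rho^2\ge\frac8{9p\cosh Jt},\qquad C^2\le1+\frac1{2S}-\frac8{9\cosh Jt}. \tag{8}$$

Bounds (7) and (8) hold for every S, every t and any number of kicks.

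## Asymptotic formula for the optimal entanglement

Fix κ < 1. We show that there are sequences of rotations for which, as S → ∞ and uniformly for Jt ≤ κ ln S,

$$\mathrm{Tr}\rho^2=\frac{1+o(1)}{\cosh Jt},\qquad E=g\!\left(\sinh^2\frac{Jt}2\right)+o(1). \tag{9}$$

Thus (7) is asymptotically attained, and the purity bound (8) is sharp within a factor 9/8.

Averaging two rotated copies of H gives the Hamiltonian of [5],

$$\frac J{2S}\left(S_1^XS_2^Y+S_1^YS_2^X\right).$$

Start with both spins along Z. The state then has the form $\sum c_n|S-n\rangle|S-n\rangle$. With r = Jt/2, its amplitudes obey

$$\frac{dc}{dr}=\left(G-\frac{G_1}{2S}\right)c,\qquad (Gc)_n=nc_{n-1}-(n+1)c_{n+1},\qquad G_1=\tfrac12(GN+NG-G),$$

where $(Nc)_n=nc_n$. We regard these matrices as acting on all n ≥ 0. The full generator is antisymmetric and commutes with the projector Π onto n ≤ 2S.

The matrix G alone generates two-mode squeezing. Its solution is

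$$f=e^{rG}|0\rangle,\qquad f_n=\frac{\tanh^nr}{\cosh r},\qquad \|f\|_4^4=\frac1{\cosh2r}.$$

The distribution $f_n^2$ has entropy $g(\sinh^2r)$. It remains to control the correction $G_1$. Put $\epsilon=e^{2r}/S\le S^{\kappa-1}$.

From $[[N,G],G]=4(N+\frac12)$ we obtain

$$e^{-rG}\left(N+\tfrac12\right)e^{rG}=\cosh2r\,\left(N+\tfrac12\right)+\tfrac12\sinh2r\,[N,G].$$

Consequently $\tilde G_1=e^{-rG}G_1e^{rG}$ is five-diagonal, with entries $O(e^{2r}(n+1)^2)$. Define

$$u_0=|0\rangle,\qquad u_j=-\frac1{2S}\int_0^r\tilde G_1u_{j-1}\,dr',\qquad \varphi=e^{rG}\sum_{j<k}u_j .$$

Here and below the implied constants depend only on k. The vector $u_j$ is supported on n ≤ 2j and has norm $O(\epsilon^j)$. The sum φ satisfies the equation for c up to the residual $e^{rG}\tilde G_1u_{k-1}/2S$, whose norm is $O(\epsilon^k)$. Projecting with Π and integrating over r gives

$$\|c-\Pi\varphi\|_2=O(\epsilon^k). \tag{10}$$

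For the entropy, take k = 1. The discarded tail of $f_n^2$ has weight $\tanh^{2d}r\le e^{-2/\epsilon}$, so truncating and renormalizing this geometric distribution changes its entropy by o(1). By (10), the truncated distribution is within O(ε) of $c_n^2$ in total variation. The Fannes inequality then bounds the remaining difference by $O(\epsilon\ln(d/\epsilon))=o(1)$.

For the purity we need

$$\|e^{rG}|j\rangle\|_4=O(\|f\|_4),\qquad j\le2k.$$

For r ≤ 1 this is immediate. For r ≥ 1, note that $|j\rangle$ is a polynomial in G applied to $|0\rangle$. Hence $e^{rG}|j\rangle$ is a fixed combination of r-derivatives of f. Each derivative of $\ln f_n$ is $O(1+ne^{-2r})$, so the components of $e^{rG}|j\rangle$ are $O(f_n(1+ne^{-2r})^j)$. The claim follows because $f_n^4$ is proportional to a geometric distribution with mean $O(e^{2r})$.

Combining this with (10) and the tail estimate, we get

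$$\|c-f\|_4=O(\epsilon)\|f\|_4+O(\epsilon^k).$$

Since $\|f\|_4\ge S^{-1/4}$, choosing $k(1-\kappa)>1/4$ proves the purity formula in (9).

For 0 < κ < 1, equations (7) and (9) give the minimal time needed to reach E = κ ln d:

$$Jt=\kappa\ln d+\ln4-1+o(1). \tag{11}$$

Similarly, the minimal time to reach the purity $S^{-\kappa}$ is $(\kappa\ln S+O(1))/J$. In free evolution the purity never falls below about $1/\sqrt{2\pi S}$ [1].

## Time sufficient for an arbitrary gate

We now allow selective pulses. Let m = ad be the dimension of a spin with its ancilla. A contraction is a matrix of operator norm at most 1.

**Product Hamiltonians.** Let A be a Hermitian m×m contraction and A° its traceless part. The sum of the k = ay largest eigenvalues of A° is at most

$$\frac{2k(m-k)}m=\frac{2a\,y(d-y)}d .$$

For $S^Z\otimes1_a$, with θ the fractional part of y, the corresponding sum is

$$\frac a2\,[y(d-y)-\theta(1-\theta)]\ge\frac{aS\,y(d-y)}d .$$

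Here we used $\theta(1-\theta)\le y(d-y)/d$, which holds because $xz/(x+z)$ increases in both variables, while y ≥ θ and d − y ≥ 1 − θ for y < d.

Thus A° is majorized by $(2/S)\,S^Z\otimes1_a$. By the Hardy–Littlewood–Pólya and Birkhoff theorems, A° is a convex combination of unitary conjugates of this matrix. For a = 1 we have θ = 0, and 2/S can be replaced by 4/d.

Apply this to both factors of A⊗B. Up to local terms, A⊗B equals 4/(JS) times a convex combination of conjugates of H. So if $K=\sum w_jA_j\otimes B_j$, with $w_j\ge0$ and Hermitian contractions $A_j,B_j$, the gate $e^{-iK}$ can be approximated arbitrarily well in the time

$$\frac4{JS}\sum w_j,\qquad\text{or}\qquad \frac{16S}{Jd^2}\sum w_j\quad\text{if }a=1. \tag{12}$$

The approximation can be made exact with arbitrarily little extra time. We have just seen that local Hamiltonians and conjugates of H span all Hermitian matrices, so choose a basis $X_j$ among them. Each factor $e^{-is_jX_j}$ takes time at most $|s_j|$. By the inverse function theorem, the products $\prod_je^{-is_jX_j}$ with small $s_j$ fill a neighbourhood of the identity. One of them cancels the Trotter error.

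**General gates.** We use Proposition 2.3 of Corrêa, Lami and Palazuelos [14], a consequence of the noncommutative Grothendieck inequality. For Hermitian z on $\mathbb C^q\otimes\mathbb C^{q'}$, it states that

$$\mathrm{Tr}|z|\le2\sqrt2\,\min(q,q')\,\max_{A,B}\mathrm{Tr}\,z(A\otimes B),$$

where A and B range over Hermitian contractions. By the separation theorem for convex sets, every Hermitian K therefore has a decomposition as above with

$$\sum w_j\le2\sqrt2\,\min(q,q')\,\|K\|. \tag{13}$$

Write $W=e^{-iK}$ with ‖K‖ ≤ π. For a = 1, equations (12) and (13) give

$$J\tau_1(W)\le32\sqrt2\,\pi S/d<16\sqrt2\,\pi<72 .$$

**Ancillas.** Let $2^\ell$ be the largest power of two not exceeding min(a,d). Put $q=\lceil d/2^\ell\rceil$, so that $q\le2d/a+2$.

A local pulse writes the level number $j=2^\ell j_1+j_0\in\{0,\dots,d-1\}$ of the first spin as $|j_1\rangle|j_0\rangle$, with $j_0$ stored in ℓ qubits of its ancilla. We swap these qubits into the second ancilla. Up to a phase, a qubit swap is

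$$\exp[-i\tfrac\pi4(\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y+\sigma^z\otimes\sigma^z)],$$

so by (12) it takes the time 3π/(JS).

The data now lie in a subspace of $\mathbb C^q\otimes\mathbb C^{2^\ell d}$. Extend W to this space by the identity, apply (13), and extend the matrices $A_j,B_j$ by zero on the unused levels. After performing the gate, we return the qubits and undo the first pulse. In total,

$$JS\,\tau_a(W)\le8\sqrt2\,\pi q+6\pi\log_2d\le72\,d/a+130\ln d .$$

This completes the proof of (4).

## Time necessary for a typical gate

We prove a bound for arbitrary couplings. Let H be any Hermitian operator on $\mathbb C^m\otimes\mathbb C^m$ with ‖H‖ ≤ h, chosen independently of W. Fix t > 0. Then, with probability at least $1-e^{-m^2}$ over Haar-random W, all protocols of duration at most t satisfy

$$F\le\frac{a^2}{d^2}\left(47+105\,h^2t^2\right). \tag{14}$$

The difficulty is that a protocol may contain any number of pulses. We will write it exactly as an average of products with only about h²t² factors. This sampling idea is related to Maurey's empirical method [15] and to randomized Hamiltonian simulation [16]. We treat the supremum over protocols by the variational method with Gaussian smoothing [17].

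**A variational inequality.** Let M(ω) be a measurable family of D×D matrices and P a probability measure on ω. Fix positive numbers R, b, x. With probability at least $1-e^{-x}$ over Haar-random $W\in U(D)$,

$$\mathrm{Re\,Tr}\left(W^\dagger\,\mathbb E_QM\right)\le b\sqrt{2(R+x)} \tag{15}$$

holds simultaneously for all probability measures Q that have relative entropy $\mathcal D(Q\|P)\le R$ and $\mathbb E_Q\mathrm{Tr}M^\dagger M\le Db^2$.

To prove this, let Γ have independent complex Gaussian entries of variance 1. In the polar decomposition Γ = W|Γ|, the factor W is Haar distributed and independent of |Γ|, and $\mathbb E|\Gamma|$ is a multiple γ of the identity. The moments $\mathbb E\,\mathrm{Tr}|\Gamma|^2=D^2$ and $\mathbb E\,\mathrm{Tr}|\Gamma|^4=2D^3$, together with Hölder's inequality, give $\gamma^2\ge D/2$. By Jensen's inequality,

$$\mathbb E_We^{\beta\,\mathrm{Re\,Tr}W^\dagger M}\le\mathbb E_\Gamma e^{(\beta/\gamma)\,\mathrm{Re\,Tr}\Gamma^\dagger M}\le e^{\beta^2\,\mathrm{Tr}M^\dagger M/2D}.$$

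Put $\Phi=\beta\,\mathrm{Re\,Tr}W^\dagger M-\beta^2\,\mathrm{Tr}M^\dagger M/2D$. Markov's inequality gives $\mathbb E_Pe^\Phi\le e^x$ with probability at least $1-e^{-x}$. On this event, the Gibbs inequality gives for every admissible Q

$$\mathbb E_Q\Phi\le\mathcal D(Q\|P)+\ln\mathbb E_Pe^\Phi\le R+x.$$

Taking $\beta=\sqrt{2(R+x)}/b$ yields (15).

**Noisy copies.** Let $z\in\mathbb C^n$ with $\|z\|^2\le n\sigma^2$. A noisy copy of z is obtained by adding to each entry an independent complex Gaussian variable of variance σ²/9. The reference law has independent centred entries of variance 10σ²/9. The relative entropy of the copy with respect to the reference law is

$$n\left[\ln10+\frac{\sigma^2/9+\|z\|^2/n}{10\sigma^2/9}-1\right]\le n\ln10 .$$

For an m×m contraction we take σ² = 1/m. Its copy x then satisfies $\mathbb E\,x^\dagger x\le10/9$ and $\mathbb E\,xx^\dagger\le10/9$ as matrix inequalities. For a unit vector χ of the two ancillas we take σ² = 1/a². Its copy satisfies $\mathbb E|\chi'\rangle\langle\chi'|\le10/9$.

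**Representation of a protocol.** In the interaction picture, $V=(u\otimes v)U$, where U is the time-ordered evolution on [0,t] generated by

$$H(s)=(u_s\otimes v_s)^\dagger H(u_s\otimes v_s).$$

Here $u_s,v_s$ are the accumulated pulses. If the protocol ends before t, set $u_s=v_s=0$ afterwards.

Write $-iH(s)=\lambda(1-iH(s)/\lambda)-\lambda$. The Dyson series becomes

$$U=\mathbb E\prod_j\left(1-iH(s_j)/\lambda\right), \tag{16}$$

where the $s_j$ are the points of a Poisson process of rate λ on [0,t], and later times stand to the left.

In each factor replace $H(s_j)$ by

$$X_j=(x_1\otimes x_2)^\dagger H(y_1\otimes y_2),$$

where $x_1,y_1$ are independent noisy copies of $u_{s_j}$, and $x_2,y_2$ are independent noisy copies of $v_{s_j}$. Given the times,

$$\mathbb EX_j=H(s_j),\qquad \mathbb EX_j^\dagger X_j\le h_1^2,\qquad h_1=(10/9)^2h .$$

Since H(s) is Hermitian, the factors $Y_j=1-iX_j/\lambda$ satisfy $\mathbb EY_j^\dagger Y_j\le1+h_1^2/\lambda^2$.

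Choose $\lambda=h_1^2t$, so that the mean number of factors is $h_1^2t^2$. For $Y=\prod_jY_j$, independence and averaging over the Poisson number of factors give

$$\mathbb EY=U,\qquad \mathbb EY^\dagger Y\le e^{h_1^2t/\lambda}=e .$$

By (3), there is a unit vector χ of the ancillas such that $d^2\sqrt F=\mathrm{Re\,Tr}\,W^\dagger\langle\chi|V|00\rangle$. Using independent noisy copies χ′, u′, v′, define

$$M=\langle\chi'|(u'\otimes v')Y|00\rangle .$$

Let Q be the joint law of the Poisson times and all the copies. Let P be the law with the same Poisson process and with every copy drawn from its reference law. Neither P nor the function M depends on W or on the protocol.

We have $\mathbb E_QM=\langle\chi|V|00\rangle$, and the hypotheses of (15) hold with

$$D=d^2,\qquad b^2=e\,(10/9)^3,\qquad R=(4m^2h_1^2t^2+2m^2+a^2)\ln10 .$$

Taking x = m² gives $d^4F\le2b^2(R+m^2)$. Since $a^2\le m^2/4$, this is at most $m^2(47+105h^2t^2)$. This proves (14).

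**Large ancillas.** For the Ising coupling we need a second bound, independent of a. Let $\sigma_W$ be the maximum of $|\mathrm{Tr}\,W^\dagger(A\otimes B)|$ over d×d matrices of unit Hilbert–Schmidt norm.

Apply (15) to $M=A'\otimes B'$, where A′ and B′ are noisy copies of $\sqrt d\,A$ and $\sqrt d\,B$ with σ² = 1/d. Here b = 10/9, R = 2d² ln 10 and x = d². We obtain $\sigma_W^2<14$ with probability at least $1-e^{-d^2}$.

Each H(s) is now JS times a product of contractions. The ordinary Dyson series therefore expresses V as an integral of products A⊗B of contractions, with total weight at most $e^{JSt}$. For one such product, the blocks $A_\alpha=\langle\alpha|A|0\rangle$ satisfy $\sum_\alpha\mathrm{Tr}A_\alpha^\dagger A_\alpha\le d$, and likewise for B. Hence

$$\sum_{\alpha,\beta}\left|\mathrm{Tr}\,W^\dagger(A_\alpha\otimes B_\beta)\right|^2\le\sigma_W^2d^2 .$$

The triangle inequality gives

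$$F\le14\,e^{2JSt}/d^2 . \tag{17}$$

We can now prove (5). For d ≥ 28 and F ≥ 1/2, equation (17) forces JSt ≥ ½ ln d. If a > d/14, this already exceeds d/(21a). If a ≤ d/14, apply (14) with h = JS at the time JSt = d/(21a). It gives F ≤ 47/196 + 105/441 < 1/2, so a longer time is needed.

## Conclusions

If only rotations are available, the purity $1/\sqrt{1+J^2t^2}$ of freely evolving coherent states can be reduced to 1/cosh Jt. No sequence of kicks improves this asymptotically by more than a factor 9/8. The time (11) needed to reach a fixed fraction of the maximal entropy grows as ln S, so this variant does have a limitation on S.

If selective pulses are available, the limitation disappears. Without ancillas, for d ≥ 28 and all but an exponentially small fraction of gates,

$$\frac2{21J}<\tau_1(W)<\frac{72}J,$$

and the upper bound holds for every gate and every S. By (14), no fixed coupling of the same norm is faster for typical gates by more than a constant factor. Ancillas reduce the time in proportion to 1/a, until it reaches the order (ln S)/(JS).

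These statements concern the interaction time under unitary control. The number of pulses must still grow with S, by parameter counting as in [10]. The constants in (4) and (5) have not been optimized, and the lower bound does not identify an explicit slow gate.
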